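\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand\Fcal{\mathcal{F}}
\newcommand\Bcal{\mathcal{B}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\cfrak{\mathfrak{c}}
\newcommand\MA{\mathrm{MA}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\Seq[1]{\langle #1 \rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{Isbell's Problem at $\omega_1$ without Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

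\begin{abstract}
Benhamou, Moore and Serafin showed, relative to large cardinals, that ZFC does not decide whether all uniform ultrafilters over $\omega_1$ are Tukey-equivalent to $[2^{\aleph_1}]^{<\omega}$.
We give a short proof which uses only textbook set theory and assumes only the consistency of ZFC.
The statement holds if CH holds and $2^{\aleph_1}$ is singular, and it fails in the Solovay-Tennenbaum model of $\MA+2^{\aleph_0}=\aleph_3$.
We also shorten the proof of their theorem that Todorcevic's ultrafilter $\Ucal(T)$ is Tukey-above $[\omega_2]^{<\omega}$, and weaken its hypothesis to $\MA_{\omega_1}$.
\end{abstract}

\maketitle

\section{Introduction}

An ultrafilter is a directed set under reverse inclusion, and the Tukey order measures how complicated this directed set is.
Over an infinite cardinal $\kappa$ the greatest possible complexity is that of $[2^\kappa]^{<\omega}$, and an ultrafilter which attains it is called \emph{Tukey-top} (see section~\ref{sec:prelim} for definitions).
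Isbell~\cite{Isbell} proved that such ultrafilters always exist, and asked whether $\omega$ carries nonprincipal ultrafilters of any other kind.
Our subject is the same problem one cardinal higher, where the ultrafilters of interest are the \emph{uniform} ones, those with no countable members.

\begin{question}[Isbell's problem at $\omega_1$]
Are all uniform ultrafilters over $\omega_1$ Tukey-top?
\end{question}

The main theorem of Benhamou, Moore and Serafin~\cite{BMS} is that both answers are consistent.
They obtain a positive answer in several models, the simplest being an extension by Cohen reals; they credit that case also to Chapital.
Their negative answer lies much deeper.
It starts from Woodin's model~\cite{Woodin}, built from determinacy hypotheses, of $\diamondsuit$ together with a normal $\omega_1$-dense ideal over $\omega_1$.
A construction of Laver~\cite{Laver} then yields an ultrafilter generated by $\aleph_1$ sets modulo the ideal, and a theorem of Galvin is applied to this ultrafilter.
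A variant uses a construction of Huberich and again requires a dense ideal \cite[Thms.~5.3, 5.4]{BMS}.

We prove the independence without any of these ingredients.

\begin{theorem*}
If ZFC is consistent, then it neither proves nor refutes that every uniform ultrafilter over $\omega_1$ is Tukey-top. Specifically:
\begin{enumerate}
\item if CH holds and $2^{\aleph_1}$ is singular, then every uniform ultrafilter over $\omega_1$ is Tukey-top;
\item in the Solovay-Tennenbaum model of $\MA+2^{\aleph_0}=\aleph_3$, some uniform ultrafilter over $\omega_1$ is not Tukey-top.
\end{enumerate}
\end{theorem*}

Part (1) is proved by counting.
Its key step, comparing eventually different functions modulo an ultrafilter and passing below one with many predecessors, is familiar from the theory of regular ultrafilters; compare Benda and Ketonen~\cite{BK}.

The main simplification is in part (2).
Its plan comes from the proof by Dobrinen and Todorcevic~\cite{DT}, building on Solecki and Todorcevic~\cite{SoT}, that a $p$-point over $\omega$ is not Tukey-top: a large subfamily contains a convergent sequence, and a convergent sequence has a bounded subsequence.
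We prove one lemma for each step, with accumulation in place of convergence.
The first is a $\Delta$-system argument, a light form of the isomorphism of names method which goes back to Kunen~\cite{KunenThesis}.
It is a relative of Baumgartner's theorem~\cite{Baumgartner} that $\omega_1$ need not have $2^{\aleph_1}$ almost disjoint uncountable subsets.
The second is a recursion like the usual construction of a $p$-point from MA~\cite{Booth}.

Part (2) shows that the existence of a non-Tukey-top uniform ultrafilter over $\omega_1$ has no large cardinal strength, which answers the first part of \cite[Q.~7.6]{BMS}.
The ultrafilter of \cite[Thm.~5.3]{BMS} has additional properties: it is weakly normal, and among any $\aleph_2$ of its members there are $\aleph_1$ which form a bounded set.
These are not part of the independence statement, and we do not claim them for our example.

Section~\ref{sec:prelim} lists the standard facts we use.
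Parts (1) and (2) are proved in sections~\ref{sec:top} and~\ref{sec:nontop}.
Section~\ref{sec:UT}, which is not needed for the theorem above, gives a short proof of the following result, obtained in \cite[Thm.~6.4]{BMS} from $\PFA(\omega_1)$.

\begin{theorem*}
$\MA_{\omega_1}$ implies that $[\omega_2]^{<\omega}\leq_T\Ucal(T)$ for all coherent Aronszajn trees $T$.
\end{theorem*}

\noindent
Two remaining problems are stated in section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Our reference for forcing and Martin's Axiom is~\cite{Kunen}.
We write $\cfrak$ for $2^{\aleph_0}$ and $f[A]$ for the image of $A$ under $f$.
Stronger forcing conditions are smaller.

\subsection{The Tukey order}

For directed sets $D$ and $E$, the relation $D\leq_T E$ means that there is a \emph{Tukey map} from $D$ to $E$, that is, a map under which bounded sets have bounded preimages.
We order $[\lambda]^{<\omega}$ by inclusion, $\omega^{\omega_1}$ pointwise, and ultrafilters by reverse inclusion.
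Thus a subfamily of an ultrafilter $\Ucal$ is bounded exactly when its intersection is in $\Ucal$.
An indexed family $\Seq{d_i\mid i\in I}$ in $D$ is \emph{strongly unbounded} if $\{d_i\mid i\in J\}$ is unbounded for each infinite $J\subseteq I$.

\begin{fact}[Tukey~\cite{Tukey}]\label{fact:tukey}
Let $D$ be directed and $\lambda$ infinite.
Then $[\lambda]^{<\omega}\leq_T D$ if and only if $D$ has a strongly unbounded family indexed by $\lambda$.
If $|D|\leq\lambda$, then $D\leq_T[\lambda]^{<\omega}$.
\end{fact}

\begin{proof}
If $f\colon[\lambda]^{<\omega}\to D$ is Tukey, take $d_i=f(\{i\})$.
Conversely, send each finite $a\subseteq\lambda$ to an upper bound of $\{d_i\mid i\in a\}$.
For the last assertion, send the elements of $D$ to distinct singletons.
\end{proof}

So an ultrafilter over $\omega_1$ is Tukey-top if and only if it has a strongly unbounded family indexed by $2^{\aleph_1}$.

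\subsection{The Solovay-Tennenbaum model}\label{sec:ST}

We use the original model of Martin's Axiom, with no change to the iteration.

\begin{theorem}[Solovay-Tennenbaum~\cite{ST}; see {\cite[Ch.~VIII, \S6]{Kunen}}]\label{thm:ST}
Assume GCH.
There is a finite support iteration $\Seq{\Pbb_\alpha,\dot\Qbb_\alpha\mid\alpha<\omega_3}$, in which each $\dot\Qbb_\alpha$ names a c.c.c.\ ordering $\leq_\alpha$ of some fixed ordinal $\theta_\alpha\leq\omega_2$, whose limit $\Pbb$ is c.c.c.\ and forces $\MA$ and $\cfrak=2^{\aleph_1}=\aleph_3$.
\end{theorem}

By the \emph{Solovay-Tennenbaum model} we mean an extension of a model of GCH by any such $\Pbb$.
As usual, we take the conditions of $\Pbb$ to be the finite partial functions $p$ on $\omega_3$ with $p(\alpha)\in\theta_\alpha$, where $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and
\[
q\restriction\alpha\Vdash q(\alpha)\leq_\alpha p(\alpha)\qquad\text{for all }\alpha\in\dom(p).
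\]
In particular, $q\supseteq p$ implies $q\leq p$.
We also need one case of the $\Delta$-system lemma \cite[Ch.~II, Thm.~1.6]{Kunen}.

\begin{fact}\label{fact:delta}
Assume $2^{\aleph_1}=\aleph_2$.
If $|D_i|\leq\aleph_1$ for $i<\omega_3$, then there are a set $R$ and an $I\subseteq\omega_3$ of size $\aleph_3$ such that $D_i\cap D_j=R$ for all distinct $i,j\in I$.
\end{fact}

\section{Cardinal Arithmetic and Tukey-Top Ultrafilters}\label{sec:top}

\begin{theorem}\label{thm:top}
If CH holds and $2^{\aleph_1}$ is singular, then every uniform ultrafilter over $\omega_1$ is Tukey-top.
\end{theorem}

The hypothesis is consistent relative to ZFC.
It holds after adding $\aleph_{\omega_2}$ subsets of $\omega_1$, with countable conditions, to a model of GCH \cite[Ch.~VII, \S6]{Kunen}.

Fix a uniform ultrafilter $\Ucal$ over $\omega_1$.
Say that a sequence $\Seq{S_\beta\mid\beta<\omega_1}$ \emph{captures} $X\subseteq\omega_1$ if the set
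\[
A_X:=\{\beta<\omega_1\mid X\cap\beta\in S_\beta\}
\]
belongs to $\Ucal$.

\begin{lemma}\label{lem:step}
Let $\mu$ and $\nu$ be infinite cardinals.
If some sequence of sets of size at most $\nu$ captures more than $\mu$ subsets of $\omega_1$, then some sequence of sets of size less than $\nu$ captures at least $\mu$.
\end{lemma}

\begin{proof}
Give each set $S_\beta$ of the first sequence a well-ordering $<_\beta$ of type at most $\nu$.
For captured $X$ and $Y$, put $X\prec Y$ if $X\cap\beta<_\beta Y\cap\beta$ for $\Ucal$-almost all $\beta$.
This is a linear order, since $X\neq Y$ implies $X\cap\beta\neq Y\cap\beta$ for all large $\beta$.

Some $Y$ has at least $\mu$ predecessors.
Otherwise any $\mu$ elements would generate an initial segment of size $\mu$, and an element outside this segment would lie above all of them.
Let $S'_\beta$ be the set of $<_\beta$-predecessors of $Y\cap\beta$ if $\beta\in A_Y$, and let it be empty otherwise.
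Then $|S'_\beta|<\nu$, and $\Seq{S'_\beta\mid\beta<\omega_1}$ captures every $X\prec Y$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:top}]
Let $\lambda=2^{\aleph_1}$ and let $\mu<\lambda$ be infinite, so that $\mu^+<\lambda$.
The sequence $\Seq{\mathscr{P}(\beta)\mid\beta<\omega_1}$ captures all subsets of $\omega_1$, and by CH its terms have size at most $\aleph_1$.
Apply lemma~\ref{lem:step} to the pair $(\mu^+,\aleph_1)$ and then to $(\mu,\aleph_0)$.
The result is a sequence of finite sets $S_\beta$ which captures at least $\mu$ sets $X$.
The corresponding sets $A_X$ form a strongly unbounded family in $\Ucal$.
Indeed, if $X_n$ $(n<\omega)$ are distinct, then for all large $\beta$ the sets $X_n\cap\beta$ are distinct and cannot all lie in $S_\beta$, so $\bigcap_n A_{X_n}$ is countable.

Thus $\Ucal$ has strongly unbounded families of every size below $\lambda$.
Write $\lambda=\sum_{j<\cf\lambda}\lambda_j$ with $\lambda_j<\lambda$.
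Choose strongly unbounded families $\Seq{B_j\mid j<\cf\lambda}$ and, for each $j$, $\Seq{C_{j,i}\mid i<\lambda_j}$.
An infinite set of pairs $(j,i)$ either involves infinitely many $j$ or contains infinitely many pairs with the same $j$.
Hence the family of all $B_j\cap C_{j,i}$, which has $\lambda$ indices, is strongly unbounded.
\end{proof}

\section{Martin's Axiom and Non-Tukey-Top Ultrafilters}\label{sec:nontop}

\begin{theorem}\label{thm:nontop}
In the Solovay-Tennenbaum model, some uniform ultrafilter over $\omega_1$ is not Tukey-top.
\end{theorem}

The proof consists of two lemmas about the following notion.

\begin{definition}
A sequence $\Seq{X_n\mid n\leq\omega}$ of subsets of $\omega_1$ \emph{accumulates} if each finite subset of $X_\omega$ is contained in $X_n$ for infinitely many $n<\omega$.
\end{definition}

\subsection{Finding accumulating sequences}

\begin{lemma}\label{lem:find}
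In the Solovay-Tennenbaum model, for every sequence $\Seq{X_i\mid i<\omega_3}$ of subsets of $\omega_1$ there are distinct indices $i_n$ $(n\leq\omega)$ such that $\Seq{X_{i_n}\mid n\leq\omega}$ accumulates.
\end{lemma}

\begin{proof}
Work in the ground model, with names $\Seq{\dot X_i\mid i<\omega_3}$.
For $i<\omega_3$ and finite $s\subseteq\omega_1$, let $E_{i,s}$ be a maximal antichain in the (possibly empty) set of conditions forcing $s\subseteq\dot X_i$.
Each $E_{i,s}$ is countable, so
\[
D_i:=\bigcup\{\dom(p)\mid s\in[\omega_1]^{<\omega},\ p\in E_{i,s}\}
\]
has size at most $\aleph_1$.
Take $I$ and $R$ as in fact~\ref{fact:delta}, and for $i\in I$ put
\[
\tau_i:=\{(s,p\restriction R)\mid s\in[\omega_1]^{<\omega},\ p\in E_{i,s}\}.
\]
We have $|\tau_i|\leq\aleph_1$, and there are at most $\aleph_2$ finite partial functions from $R$ to $\omega_2$.
So $\tau_i$ has at most $\aleph_2^{\aleph_1}=\aleph_2$ possible values.
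Choose distinct $i_n\in I$ $(n\leq\omega)$ for which the value is the same.

Suppose that $q\Vdash s\subseteq\dot X_{i_\omega}$ and $k<\omega$.
It is enough to find a finite $n\geq k$ and an $r\leq q$ forcing $s\subseteq\dot X_{i_n}$.
After extending $q$, we have $q\leq p$ for some $p\in E_{i_\omega,s}$.
The sets $D_{i_n}\setminus R$ are pairwise disjoint and $\dom(q)$ is finite, so there is a finite $n\geq k$ with $\dom(q)\cap D_{i_n}\subseteq R$.
Since $\tau_{i_n}=\tau_{i_\omega}$, there is a $p'\in E_{i_n,s}$ with $p'\restriction R=p\restriction R$.
Let
\[
r:=q\cup\bigl(p'\restriction(\dom(p')\setminus\dom(q))\bigr).
\]
Clearly $r\leq q$.
To see that $r\leq p'$, let $\alpha\in\dom(p')$.
If $\alpha\notin\dom(q)$, then $r(\alpha)=p'(\alpha)$.
If $\alpha\in\dom(q)$, then $\alpha\in R$, so $r\restriction\alpha\leq q\restriction\alpha$ forces
\[
r(\alpha)=q(\alpha)\leq_\alpha p(\alpha)=p'(\alpha).
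\]
Thus $r\leq p'$, and therefore $r\Vdash s\subseteq\dot X_{i_n}$.
\end{proof}

\subsection{Bounding accumulating sequences}

\begin{lemma}\label{lem:bound}
Assume $\MA$ and $\cfrak=2^{\aleph_1}$.
There is a uniform ultrafilter $\Ucal$ over $\omega_1$ such that for every accumulating sequence $\Seq{X_n\mid n\leq\omega}$ of members of $\Ucal$, there is an infinite $A\subseteq\omega$ with $\bigcap_{n\in A}X_n\in\Ucal$.
\end{lemma}

\begin{proof}
List all accumulating sequences in order type $\cfrak$.
Starting from the final segments of $\omega_1$, we generate a proper filter by adding one set for each sequence on the list.
Suppose that we have reached $\Seq{X_n\mid n\leq\omega}$.
The filter $\Fcal$ generated so far has a base $\Bcal$ of size less than $\cfrak$.
If $X_n\notin\Fcal$ for some $n\leq\omega$, add $\omega_1\setminus X_n$ for one such $n$.

Otherwise, let $Q$ consist of the pairs $(a,s)$ of finite sets $a\subseteq\omega$ and $s\subseteq X_\omega$ such that $s\subseteq X_n$ for all $n\in a$.
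A pair is extended by enlarging its coordinates.
Pairs with the same first coordinate are compatible, so $Q$ is c.c.c.
For each $k<\omega$ the pairs with $a\not\subseteq k$ are dense, because the sequence accumulates.
For each $B\in\Bcal$ the pairs with $s\cap B\neq\emptyset$ are dense, because we may add to $s$ any point of
\[
B\cap X_\omega\cap\bigcap_{n\in a}X_n\in\Fcal.
\]
By MA, some filter in $Q$ meets all these dense sets.
Let $A$ and $Y$ be the unions of its first and second coordinates.
Then $A$ is infinite, $Y\subseteq\bigcap_{n\in A}X_n$, and $Y$ meets every member of $\Fcal$.
Add $Y$.

At the end, extend the filter to an ultrafilter $\Ucal$.
It is uniform, since it contains the final segments.
If all terms of an accumulating sequence lie in $\Ucal$, then the second case applied to that sequence, and so $\bigcap_{n\in A}X_n\in\Ucal$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:nontop}]
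Let $\Ucal$ be given by lemma~\ref{lem:bound}.
By lemma~\ref{lem:find}, any family in $\Ucal$ indexed by $2^{\aleph_1}=\aleph_3$ contains an accumulating sequence with distinct indices.
Infinitely many terms of that sequence have their intersection in $\Ucal$, so the family is not strongly unbounded.
By fact~\ref{fact:tukey}, $\Ucal$ is not Tukey-top.
\end{proof}

Theorems~\ref{thm:top} and~\ref{thm:nontop} complete the proof of independence.

\subsection{Two consequences}

An ultrafilter over $\omega_1$ is \emph{regular} if it has $\aleph_1$ members of which any infinitely many have empty intersection.
Laver~\cite{Laver} proved that under $\MA_{\omega_1}$ all uniform ultrafilters over $\omega_1$ are regular.
Our example is therefore regular, which gives a negative answer to the first part of \cite[Q.~7.7]{BMS}.
The same model gives a negative answer to \cite[Q.~7.1]{BMS}.

\begin{corollary}
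In the Solovay-Tennenbaum model, $[2^{\aleph_1}]^{<\omega}\not\leq_T\omega^{\omega_1}$.
\end{corollary}

\begin{proof}
Given $f_i\in\omega^{\omega_1}$ for $i<\omega_3$, identify $\omega_1\times\omega$ with $\omega_1$ and apply lemma~\ref{lem:find} to the graphs.
Any finitely many of the sets $\{n<\omega\mid f_{i_n}(\alpha)=f_{i_\omega}(\alpha)\}$, for $\alpha<\omega_1$, have infinite intersection.
By MA, some infinite $A\subseteq\omega$ is almost contained in each of them.
The functions $f_{i_n}$ $(n\in A)$ take only finitely many values at each $\alpha$, so they form a bounded set.
\end{proof}

\section{The Tukey Type of \texorpdfstring{$\Ucal(T)$}{U(T)}}\label{sec:UT}

An Aronszajn tree $T\subseteq\omega^{<\omega_1}$, closed under restrictions, is \emph{coherent} if any two nodes on the same level differ in only finitely many places.
For incomparable $s,t\in T$, let $\Delta(s,t)$ be the first place where they differ.
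A set $X\subseteq\omega_1$ belongs to $\Ucal(T)$ if there is an uncountable $A\subseteq T$ such that $\Delta(s,t)\in X$ for all incomparable $s,t\in A$.

A nonprincipal ultrafilter over a countable set is \emph{selective} if every function on that set is constant or one-to-one on some member.
Selective ultrafilters over $\omega$ are \emph{rapid}: each $g\in\omega^\omega$ is pointwise below the increasing enumeration of some member.
All we need about $\Ucal(T)$ is the next theorem; see also \cite[Thm.~6.3]{BMS}.

\begin{theorem}[Todorcevic~\cite{Lipschitz,Selective}]\label{thm:selective}
Under $\MA_{\omega_1}$, for each coherent Aronszajn tree $T$, $\Ucal(T)$ is a uniform ultrafilter over $\omega_1$ whose image under any map into a countable set is principal or selective.
\end{theorem}

The proof of \cite[Thm.~6.4]{BMS} also passes through $\omega^{\omega_1}$, but obtains the second reduction below from a proper forcing with side conditions.

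\begin{theorem}\label{thm:UT}
Under $\MA_{\omega_1}$, every coherent Aronszajn tree $T$ satisfies
\[
[\omega_2]^{<\omega}\leq_T\omega^{\omega_1}\leq_T\Ucal(T).
\]
Hence $\Ucal(T)$ is Tukey-top if also $2^{\aleph_1}=\aleph_2$, as is the case under PFA.
\end{theorem}

\begin{proof}
Fix injections $e_\beta\colon\beta\to\omega$ for $\beta<\omega_1$.
The first reduction is proved in ZFC in \cite[\S3.2]{BMS}, essentially as follows.
By diagonalization, choose $k_i\colon\omega_1\to\omega_1$ $(i<\omega_2)$, any two of which agree only on a countable set.
Put $f_i(\alpha,\beta)=e_\beta(k_i(\alpha))$ if $k_i(\alpha)<\beta$, and $f_i(\alpha,\beta)=0$ otherwise.
For countably infinite $J\subseteq\omega_2$, take $\alpha$ such that the $k_i(\alpha)$ $(i\in J)$ are distinct, and take $\beta$ above them.
Then the values $f_i(\alpha,\beta)$ $(i\in J)$ are distinct.
So the $f_i$ form a strongly unbounded family in $\omega^{\omega_1\times\omega_1}\cong\omega^{\omega_1}$.

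For the second reduction, write $\Ucal=\Ucal(T)$.
As $\omega_1$ is not measurable, some $\pi\colon\omega_1\to\omega$ is constant on no member of $\Ucal$.
Every $F\colon\omega_1\to\omega$ agrees on a member of $\Ucal$ with $g\circ\pi$ for some $g\in\omega^\omega$.
Indeed, the image of $\Ucal$ under $\beta\mapsto(\pi(\beta),F(\beta))$ is selective, so the first coordinate is one-to-one on one of its members.

For $\alpha<\omega_1$, choose $g_\alpha$ with $e_\beta(\alpha)=g_\alpha(\pi(\beta))$ for $\Ucal$-almost all $\beta$.
By $\MA_{\omega_1}$, some $g^*\in\omega^\omega$ eventually dominates every $g_\alpha$.
The sets
\[
s_\beta:=\{\alpha<\beta\mid e_\beta(\alpha)\leq g^*(\pi(\beta))\}
\]
are finite, and each $\alpha$ lies in $s_\beta$ for $\Ucal$-almost all $\beta$.

For $Y\in\Ucal$, let $h_Y$ be the increasing enumeration of the infinite set $\pi[Y]$.
Shrinking $Y$ can only increase $h_Y$.
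Given $f\in\omega^{\omega_1}$, choose $g\in\omega^\omega$ and $Y_f\in\Ucal$ such that $\sup f[s_\beta]=g(\pi(\beta))$ for $\beta\in Y_f$.
The image of $\Ucal$ under $\pi$ is rapid, so we may shrink $Y_f$ to arrange $g\leq h_{Y_f}$.

Now fix $Y\in\Ucal$, and for each $\alpha$ pick $\beta_\alpha\in Y$ with $\alpha\in s_{\beta_\alpha}$.
Whenever $Y\subseteq Y_f$, we have
\[
f(\alpha)\leq h_{Y_f}(\pi(\beta_\alpha))\leq h_Y(\pi(\beta_\alpha))\qquad\text{for all }\alpha<\omega_1.
\]
The right-hand side does not depend on $f$, so $f\mapsto Y_f$ is a Tukey map.
\end{proof}

\section{Questions}\label{sec:questions}

Lemma~\ref{lem:find} uses the gap between the ground model's $2^{\aleph_1}$ and the length of the iteration, so the method does not reach $2^{\aleph_1}=\aleph_2$.

\begin{question}
Is it consistent relative to ZFC alone that $2^{\aleph_1}=\aleph_2$ and some uniform ultrafilter over $\omega_1$ is not Tukey-top?
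\end{question}

The bounded subfamilies produced by lemma~\ref{lem:bound} are countable.
The second part of \cite[Q.~7.6]{BMS} asks for more.

\begin{question}
Are large cardinals needed to obtain a uniform ultrafilter over $\omega_1$ in which every subfamily of size $2^{\aleph_1}$ has an uncountable bounded subfamily?
\end{question}

\end{document}
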